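\documentclass[a4paper,11pt]{amsart}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Circle}{\mathbb{S}^{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uo}{u_{0}}
\newcommand{\DiffS}{\mathrm{Diff}^{\infty}(\mathbb{S}^{1})}
\newcommand{\CS}{\mathrm{C}^{\infty}(\mathbb{S}^{1})}
\newcommand{\Cn}[1]{\mathrm{C}^{#1}(\mathbb{S}^{1})}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[The Degasperis-Procesi flow as an inverse function]{The Degasperis-Procesi flow as an inverse function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
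We give a short proof of the theorem of Escher and Kolev that the geodesic flow of the periodic $b$-equation is well-posed in the smooth category. The Lagrangian momentum, regarded as a function of the whole velocity path, has derivative $1-\partial_{x}^{2}$ at the origin, and the solution is its local inverse. Uniqueness and smoothness follow from invariance under rotations and time scaling. Neither the smoothness of the spray nor the theory of differential equations in Banach spaces is needed. A few more lines show that the exponential map is a local diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Camassa-Holm equation \cite{CH93} and the Degasperis-Procesi equation \cite{DP99} describe shallow water waves of moderate amplitude, cf. \cite{CL09}. They are the cases $b=2$ and $b=3$ of the \emph{$b$-equation}
\begin{equation}\label{eq:b}
    m_{t} + um_{x} + bmu_{x} = 0, \qquad m = Au, \qquad A = 1-\partial_{x}^{2},
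\end{equation}
which we consider on the circle, for an arbitrary real number $b$. Escher and Kolev \cite{EK11} interpreted \eqref{eq:b} as the geodesic equation of a right invariant connection on the group $\DiffS$. Their main theorem states that the geodesics with small smooth initial velocity exist on a common time interval, are unique, and depend smoothly on time and data in the $C^{\infty}$ topology. This extended the work of Constantin and Kolev \cite{CK03} on the metric case. The purpose of this note is to give a simpler proof.

\medskip

The proofs known to us, in \cite{EK11} and in later generalizations such as \cite{EK14,Val25}, follow the three steps of Ebin and Marsden \cite{EM70}. First, the spray is shown to be a smooth vector field over a Banach manifold of diffeomorphisms. For this one has to invert the conjugate of $A$ by a variable diffeomorphism and to control the dependence of the inverse on that diffeomorphism (see \cite{LP17} for a treatment by Green's functions). Second, the Cauchy-Lipschitz theorem with smooth dependence produces a flow. Third, this flow is shown to preserve higher regularity. By a theorem of Bruveris \cite{Bru17}, it is enough to carry out the first two steps in a single Sobolev space.

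We bypass the first two steps. The geodesic equation says that a certain explicit expression $M(v)$ in the Lagrangian velocity $v$ keeps its initial value $A\uo$. On a Banach space of \emph{paths} one has $M(v) = Av + O(\norm{v}^{2})$, so that the inverse function theorem gives the solution
\begin{equation*}
    v = M^{-1}(A\uo).
\end{equation*}
The only linear operator to be inverted is $A$ itself. The third step amounts to the chain rule, and we include its proof.

\medskip

The ingredients have a history. The conservation law is known \cite{HS03,EK11}; in \cite{EK11} it propagates the regularity of a solution which has already been constructed. Transport laws of this kind underlie the existence proofs in \cite{Ebi84,BPV24}, where they are first solved for the velocity and then treated as differential equations in a Banach space. Closer to our point of view, Frisch and Zheligovsky \cite{FZ14} leave Cauchy's invariants for ideal fluids in implicit form and solve them by a power series in time. Constructing a flow by the implicit function theorem on a space of paths is the idea of Robbin's proof of the Cauchy-Lipschitz theorem \cite{Rob68}. That symmetry yields spatial regularity goes back to \cite{EM70}, and Lemma~\ref{lem:rotation} below is a version, for rotations of the circle, of the main result of \cite{Bru17}. The joint use of scaling and translation is akin to Angenent's parameter trick for parabolic equations \cite{Ang90,EPS03}. Our contribution is the observation that inverting $M$ at the origin gives the whole theorem.

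\medskip

Section~\ref{sec:group} fixes the notation and contains the lemma on rotations. In Section~\ref{sec:conservation}, the geodesic equation is rewritten as $M(v)=A\uo$. The main theorem is proved in Section~\ref{sec:existence}. In Section~\ref{sec:exponential}, we recover the theorem of \cite{EK11} on the exponential map.

\section{The group $\DiffS$ and its rotations}
\label{sec:group}

Let $\Circle = \Real/\mathbb{Z}$. The Banach space $\Cn{n}$ carries the norm $\max_{k\le n}\sup|w^{(k)}|$, and these norms together define the topology of $\CS$. A map between open sets of Fr\'{e}chet spaces is \emph{smooth} if its iterated directional derivatives exist and are jointly continuous \cite{Ham82}. Between Banach spaces, smoothness has its usual meaning. The \emph{inverse function theorem} \cite{Lan99} states that a smooth map between Banach spaces whose derivative at a point is an isomorphism sends every sufficiently small open ball around that point diffeomorphically onto an open set.

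The orientation preserving smooth diffeomorphisms of $\Circle$ form a Fr\'{e}chet Lie group $\DiffS$, cf. \cite{Ham82}. Its elements lift to maps $\id + f$ of $\Real$, with $f\in\CS$ and $f_{x}>-1$, and $f$ serves as a local coordinate. A path $\varphi(t)$ issuing from the identity will be identified with its lift issuing from $f=0$.

\emph{Rotations} act isometrically on each $\Cn{n}$ by
\begin{equation*}
    (\tau_{y}w)(x) = w(x+y).
\end{equation*}

\begin{lemma}\label{lem:rotation}
Let $W\subset\Cn{2}$ be open and invariant under rotations, and let $F: W\to\Cn{2}$ be a smooth map which commutes with rotations. Then $F$ restricts to a smooth map $W\cap\CS\to\CS$.
\end{lemma}

\begin{proof}
Let $n\ge 0$ and $w\in W\cap\Cn{n+2}$. The curve $y\mapsto\tau_{y}w$ is of class $C^{n}$ in $\Cn{2}$, with derivatives $\tau_{y}w^{(k)}$. We may therefore differentiate the identity $F(w)(x+y) = F(\tau_{y}w)(x)$ with respect to $y$, which gives
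\begin{equation*}
    \partial_{x}^{k}\big(F(w)\big) = \left.\frac{d^{k}}{dy^{k}}\right|_{y=0} F(\tau_{y}w), \qquad 0\le k\le n.
\end{equation*}
By the chain rule, the right hand side is a finite sum of terms
\begin{equation*}
    D^{j}F(w)\big(w^{(k_{1})},\dotsc,w^{(k_{j})}\big), \qquad k_{1}+\dotsb+k_{j}=k,
\end{equation*}
each of which is a smooth map from $W\cap\Cn{n+2}$ to $\Cn{2}$. Since $f\mapsto(f,f',\dotsc,f^{(n)})$ identifies $\Cn{n+2}$ with a closed subspace of $\Cn{2}^{n+1}$, the map $F$ is smooth from $W\cap\Cn{n+2}$ to $\Cn{n+2}$. This proves the lemma, because limits and continuity in $\CS$ are tested one norm at a time.
\end{proof}

\section{The $b$-equation as a conservation law}
\label{sec:conservation}

The \emph{geodesic equation} associated with \eqref{eq:b} in \cite{EK11} is the system
\begin{equation}\label{eq:geodesic}
    \varphi_{t} = v, \qquad v_{t} = -P(v\circ\varphi^{-1})\circ\varphi,
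\end{equation}
where
\begin{equation*}
    P(u) = A^{-1}\left[3u_{x}u_{xx} + b(Au)u_{x}\right].
\end{equation*}
Recall that $A:\Cn{n+2}\to\Cn{n}$ is an isomorphism for every $n\ge0$. Its inverse is the convolution with the periodic function equal to $\cosh(x-\frac12)/(2\sinh\frac12)$ on $[0,1]$.

Given a function $v(t,x)$, we set
\begin{equation}\label{eq:M}
    \rho = 1+\int_{0}^{t}v_{x}(\sigma)\,d\sigma, \qquad
    M(v) = \rho^{b}\left(v - \frac{v_{xx}}{\rho^{2}} + \frac{\rho_{x}v_{x}}{\rho^{3}}\right).
\end{equation}
The \emph{Lagrangian momentum} $M(v)$ is defined whenever $\rho>0$.

\begin{proposition}\label{prop:conservation}
Let $\varphi$ be a smooth path in $\DiffS$, defined on an open interval $J\ni0$, with $\varphi(0)=\id$. Let $v=\varphi_{t}$ and $\uo\in\CS$. Then $(\varphi,v)$ solves \eqref{eq:geodesic} with $v(0)=\uo$ if and only if
\begin{equation*}
    M(v)(t) = A\uo \quad\text{for all } t\in J.
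\end{equation*}
\end{proposition}

\begin{proof}
Put $u=v\circ\varphi^{-1}$ and $m=Au$. Here $\rho=\varphi_{x}$, and differentiating $v=u\circ\varphi$ twice in $x$ shows that $M(v)=\rho^{b}\,(m\circ\varphi)$. From $\rho_{t}=(u_{x}\circ\varphi)\rho$ and $um_{x}=A(uu_{x})+3u_{x}u_{xx}$, we obtain
\begin{equation}\label{eq:derivative}
\begin{split}
    \partial_{t}M(v) &= \rho^{b}\,\big[m_{t}+um_{x}+bmu_{x}\big]\circ\varphi \\
    &= \rho^{b}\,\big[A\big(u_{t}+uu_{x}+P(u)\big)\big]\circ\varphi .
\end{split}
\end{equation}
As $A$ is injective and $v_{t}=(u_{t}+uu_{x})\circ\varphi$, the system \eqref{eq:geodesic} holds exactly when $M(v)$ is constant in time. Finally, $M(v)(0)=Av(0)$.
\end{proof}

\section{Short time existence in the smooth category}
\label{sec:existence}

We work in the Banach spaces of continuous paths
\begin{equation*}
    X = C\big([-1,1],\Cn{2}\big), \qquad Y = C\big([-1,1],\Cn{0}\big),
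\end{equation*}
with the supremum norms. Functions of $x$ alone are regarded as constant paths. Acting at each time, $A$ is an isomorphism from $X$ onto $Y$.

\begin{lemma}\label{lem:inversion}
The map $M$ is a smooth diffeomorphism from an open ball $U\subset X$ centered at $0$, on which $\rho>0$, onto an open neighborhood of $0$ in $Y$. Moreover, $M(0)=0$ and $DM(0)=A$.
\end{lemma}

\begin{proof}
The functions $v$, $v_{x}$, $v_{xx}$, $\rho-1$ and $\rho_{x}$ depend linearly on $v\in X$ and have norm at most $\norm{v}_{X}$ in the Banach algebra $Y$. On the open unit ball of $X$, we thus have $\rho>0$, and every real power of $\rho$ is given by the binomial series in $\rho-1$. Hence $M$ is smooth on this ball, and \eqref{eq:M} shows that $M(v)=Av+O(\norm{v}_{X}^{2})$. The inverse function theorem applies.
\end{proof}

Choose $\delta>0$ so small that $Aw\in M(U)$ for all $w$ in the ball
\begin{equation*}
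    B=\set{w\in\Cn{2} : \norm{w}_{\Cn{2}}<\delta},
\end{equation*}
and define smooth maps $S:B\to U$ and $E:B\to\Cn{2}$ by
\begin{equation*}
    S(w) = (M|_{U})^{-1}(Aw), \qquad E(w)=\int_{0}^{1}S(w)(t)\,dt .
\end{equation*}

Time scalings and rotations act on paths by
\begin{equation*}
    (T_{s,y}v)(t,x) = s\,v(st,x+y), \qquad |s|\le 1, \quad y\in\Real .
\end{equation*}
Replacing $v$ by $T_{s,y}v$ changes $\rho(t,x)$ into $\rho(st,x+y)$. Since $M(v)$ is linear in $v$ when $\rho$ is held fixed, we have the pointwise identity
\begin{equation}\label{eq:symmetry}
    M(T_{s,y}v) = T_{s,y}M(v),
\end{equation}
for any $v$, small or not, such that $\rho>0$.

\begin{lemma}\label{lem:symmetry}
The map $E$ commutes with rotations, and
\begin{equation*}
    E(sw) = \int_{0}^{s}S(w)(t)\,dt, \qquad w\in B,\quad |s|\le1.
\end{equation*}
\end{lemma}

\begin{proof}
The path $T_{s,y}S(w)$ lies in $U$, because $T_{s,y}$ does not increase the norm. By \eqref{eq:symmetry}, its image under $M$ is $A(s\tau_{y}w)$. Hence
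\begin{equation}\label{eq:S}
    S(s\tau_{y}w) = T_{s,y}S(w).
\end{equation}
Integrate over $t\in[0,1]$, first with $s=1$ and then with $y=0$.
\end{proof}

We come to the main theorem of \cite[Section~5]{EK11}. It is stated there under the more restrictive assumption $\norm{\uo}_{\Cn{3}}<\delta$.

\begin{theorem}\label{thm:main}
Let $J=(-1,1)$. For every $\uo\in\CS$ with $\norm{\uo}_{\Cn{2}}<\delta$, the system \eqref{eq:geodesic} has exactly one solution
\begin{equation*}
    (\varphi,v)\in C^{\infty}\big(J,\DiffS\times\CS\big)
\end{equation*}
with $\varphi(0)=\id$ and $v(0)=\uo$. The map $(t,\uo)\mapsto(\varphi(t),v(t))$ is smooth from $J\times(B\cap\CS)$ to $\DiffS\times\CS$.
\end{theorem}

\begin{proof}
\emph{Existence and smoothness.} Let $v=S(\uo)$ and $\varphi(t)=\id+\int_{0}^{t}v(\sigma)\,d\sigma$, so that $\varphi_{x}=\rho>0$. By Lemma~\ref{lem:symmetry},
\begin{equation}\label{eq:formula}
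    \varphi(t) = \id+E(t\uo), \qquad v(t)=DE(t\uo)\uo .
\end{equation}
By Lemma~\ref{lem:rotation}, $E$ is smooth from $B\cap\CS$ to $\CS$. Thus $(\varphi(t),v(t))$ belongs to $\DiffS\times\CS$ and is a smooth function of $(t,\uo)$. Since $M(v)=A\uo$, it is a solution with the required initial data, by Proposition~\ref{prop:conservation}.

\emph{Uniqueness.} Let $(\psi,z)$ be any smooth solution on $J$ with the same data. For $0\le s<1$, the paths $z_{s}=T_{s,0}z$ form a continuous curve in $X$, and $M(z_{s})=A(s\uo)$ by Proposition~\ref{prop:conservation} and \eqref{eq:symmetry}. As $M$ is injective on $U$,
\begin{equation*}
    \set{s\in[0,1) : z_{s}\in U} = \set{s\in[0,1) : z_{s}=S(s\uo)}.
\end{equation*}
The first set is open in $[0,1)$ and contains $0$, while the second is closed. So both are all of $[0,1)$, and \eqref{eq:S} gives $T_{s,0}z=T_{s,0}v$ for every $s\in[0,1)$. Hence $z=v$ on $J$, and $\psi=\varphi$ by integration.
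\end{proof}

\begin{remark}
Because $P$ is quadratic, \eqref{eq:geodesic} is invariant under rescaling of time. For an arbitrary $\uo\in\CS$, formula \eqref{eq:formula} therefore gives the solution as long as $|t|\norm{\uo}_{\Cn{2}}<\delta$.
\end{remark}

\begin{corollary}
For every $\uo\in B\cap\CS$, equation \eqref{eq:b} has exactly one solution $u\in C^{\infty}(J,\CS)$ with $u(0)=\uo$, and $u(t)$ is a smooth function of $(t,\uo)$.
\end{corollary}

\begin{proof}
By \eqref{eq:derivative}, $u=v\circ\varphi^{-1}$ solves \eqref{eq:b}. It is smooth in $(t,\uo)$, since composition and inversion are smooth in the $C^{\infty}$ topology \cite{Ham82}. Conversely, the flow of any smooth solution of \eqref{eq:b} exists on $J$, the circle being compact, and it solves \eqref{eq:geodesic} by \eqref{eq:derivative}. It is therefore equal to $\varphi$.
\end{proof}

\section{The exponential map}
\label{sec:exponential}

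The \emph{exponential map} sends $\uo$ to the position of the corresponding geodesic at time one. By the remark above, it is given on $B\cap\CS$ by $\uo\mapsto\id+E(\uo)$. The following result is obtained in \cite[Section~6]{EK11} from a regularity lemma for the linearized flow. As in \cite{Bru17}, we use instead that the inverse of an equivariant map is equivariant.

\begin{theorem}
The exponential map restricts to a smooth diffeomorphism between an open neighborhood of $0$ in $\CS$ and an open neighborhood of $\id$ in $\DiffS$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inversion}, $S(0)=0$ and $DS(0)w$ is the constant path $w$. Hence $E(0)=0$ and $DE(0)$ is the identity of $\Cn{2}$. So $E$ maps a small ball $B'\subset B$ centered at $0$ diffeomorphically onto an open set $W\subset\Cn{2}$, whose elements we may assume to have norm less than $1/2$. Since $E$ commutes with rotations, $W$ is invariant under rotations and $E^{-1}:W\to B'$ commutes with them. Lemma~\ref{lem:rotation}, applied to $E$ and to $E^{-1}$, shows that
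\begin{equation*}
    E: B'\cap\CS\to W\cap\CS
\end{equation*}
is a smooth diffeomorphism. Finally, $f\mapsto\id+f$ identifies $W\cap\CS$ with an open neighborhood of $\id$ in $\DiffS$.
\end{proof}

\end{document}
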